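\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\title{Nil surgeries on knots in $S^3$:\\ a short proof without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ni and Zhang showed that only six Nil Seifert fibred spaces arise by surgery on knots other than the trefoils. Their proof ends with a computer search, for which they derive a slope bound of about $1.4\times10^8$. We prove their theorem by hand. One elementary inequality for the Reidemeister torsion, together with the linking form, gives both the integrality of the slope and the list of six oriented manifolds.
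\end{abstract}

\section{Introduction}

Write $S^3_K(p/q)$ for $p/q$-surgery on a knot $K\subset S^3$, $T$ for the right-handed trefoil, and $\cong$ for orientation-preserving homeomorphism. We give a new proof of the following result.

\begin{theorem}[Ni--Zhang {\cite[Theorem 1.1]{NZ}}]\label{main}
Let $K\subset S^3$ be a knot other than the two trefoils, and let $p,q$ be coprime positive integers. If $S^3_K(p/q)$ is a Seifert fibred space with Nil geometry, then $q=1$ and $S^3_K(p)\cong\eps S^3_T(p/n)$, where $(p,n,\eps)$ is a column of the table
\[
\begin{array}{c|rrrrrr}
p&60&144&144&156&288&300\\
n&11&23&25&25&49&49\\
\eps&-1&-1&+1&+1&+1&+1
\end{array}
\]
\end{theorem}

Negative slopes reduce to positive ones by mirroring $K$.

\paragraph{The known proof.}
The only proof I know of is the original one, which follows the method of Li--Ni \cite{LN} and Gu \cite{Gu}. It has three parts.
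\begin{enumerate}
\item It obtains $q=1$ from Boyer's character variety theorem \cite{Bo} for hyperbolic knots, and from work of Gabai, Scharlemann and Gordon for satellite knots.
\item It estimates Heegaard Floer correction terms, using their recursion for lens spaces, to bound $p$ by $4\cdot6^2\cdot3^2\cdot326^2=137{,}733{,}696$.
\item It finds the six manifolds in this range by computer.
\end{enumerate}

\paragraph{What is new.}
We replace all three parts by one inequality, Proposition~\ref{key}, and a little arithmetic. The inequality comes from projecting the torsion to a quotient of $H_1$ and using the fact that the coefficients of $\Delta_K$ alternate. We use no correction terms, character varieties or computer calculation, and we do not separate torus, satellite and hyperbolic knots. Floer homology enters only through the standard facts (A) below. The proof also explains the five slopes: they are $6(3^2+1)$, $6(5^2\pm1)$ and $6(7^2\pm1)$.

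The reduction to surgery on $T$, which we prove again, and the use of the L-space condition come from \cite{LN,NZ}. Comparing torsions of two surgery descriptions is a classical idea. See Kadokami \cite{Ka} for Seifert surgeries, and Rasmussen \cite{Ra} for related comparisons in the presence of L-space conditions. Knots realizing all six manifolds are listed in \cite[Addendum 1.2]{NZ}. We neither use nor reprove that addendum, or the results of \cite{NZ} on other base orbifolds.

\section{Standard facts}

Let $J\subset S^3$ be a knot. Normalize its Alexander polynomial by $\Delta_J(x)=\Delta_J(x^{-1})$ and $\Delta_J(1)=1$.

\paragraph{(A) L-space surgeries.}
Suppose that $J$ has genus $g\ge1$ and that some positive surgery on $J$ is an L-space. Then:
\begin{itemize}
\item for $r>0$, the manifold $S^3_J(r)$ is an L-space if and only if $r\ge2g-1$ \cite{OS3};
\item the nonzero coefficients of $\Delta_J$ are alternately $+1$ and $-1$, and its extreme terms are $x^{-g}$ and $x^g$ \cite{OS1,OS2};
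\item if $g=1$, then $J$ is a trefoil \cite{Gh,OS2}.
\end{itemize}
Lens spaces are L-spaces, and being an L-space does not depend on orientation. Since $S^3_T(5)$ is a lens space \cite{Mo}, $\pm S^3_T(r)$ is an L-space for every $r\ge1$.

\paragraph{(B) Homology and linking form.}
For coprime $p,q>0$, the group $H=H_1(S^3_J(p/q))$ is cyclic of order $p$. We write it multiplicatively. The class $m$ of the meridian of $J$ and the class $c$ of the core of the filling torus each generate $H$. We orient the core so that $m=c^q$. With a fixed sign convention, the self-linking of $m$ is $q/p\in\Q/\Z$. Reversing the orientation of the manifold negates the linking form.

\paragraph{(C) Torsion.}
For a nontrivial finite cyclic group $G$, put
\[
\Sigma_G=\sum_{h\in G}h,\qquad R_G=\Q[G]/(\Sigma_G).
\]
If $y$ generates $G$, then $1-y$ is invertible in $R_G$. Write $A\doteq B$ if $A=\pm hB$ for some $h\in G$. In the notation of (B), with $p>1$, the maximal abelian Reidemeister torsion is a topological invariant in $R_H$, defined up to $\doteq$. It is given by the Milnor--Turaev surgery formula \cite{Mi,Tu1,Tu2}
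\[
\tau\bigl(S^3_J(p/q)\bigr)\doteq\frac{\Delta_J(m)}{(1-m)(1-c)}.
\]

\section{Two descriptions of the manifold}

From now on $Y=S^3_K(p/q)$ is as in Theorem~\ref{main}. Put $H=H_1(Y)$ and $\Delta=\Delta_K$, and let $g$ be the genus of $K$.

The base orbifold of $Y$ is Euclidean \cite{Sc}. So it is a torus, a Klein bottle, $\mathbb{RP}^2(2,2)$, $S^2(2,2,2,2)$, $S^2(2,4,4)$, $S^2(3,3,3)$ or $S^2(2,3,6)$. Its abelianized orbifold group is a quotient of $H$, hence cyclic, and this leaves only $S^2(2,3,6)$.

Remove the fibre of order $6$. What remains fibres over a disc with Seifert invariants $(1/2,\pm1/3)$ modulo integers, so up to orientation it is the exterior of $T$. The regular fibre of that exterior has slope $6$ \cite{Mo}, and the filling slope has distance $6$ from it. Since $|H|=p$, we obtain
\begin{equation}\label{setup}
Y\cong\eps S^3_T(p/n),\qquad p=6N,\qquad N=n+\zeta,
\end{equation}
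with $\eps,\zeta\in\{\pm1\}$, $n\ge1$ and $\gcd(n,p)=1$. In particular $n$ is odd, $N$ is even, and $12\mid p$.

As $p/n>1$, the manifold $Y$ is an L-space. It is not a lens space, so $K$ is nontrivial. Thus (A) applies to $K$ and gives
\begin{equation}\label{genus}
g\ge2,\qquad 2g-1\le p/q.
\end{equation}

Let $t,s\in H$ be the meridian and core classes of the surgery on $K$, and let $u,v\in H$ be those of the surgery on $T$. All four generate $H$, with $t=s^q$ and $u=v^n$. Computing the torsion in both ways gives
\begin{equation}\label{torsion}
\frac{\Delta(t)}{(1-t)(1-s)}\doteq\frac{1-u+u^2}{(1-u)(1-v)}\qquad\text{in }R_H.
\end{equation}
Write $s=u^a$. Computing the self-linking of $t=u^{aq}$ in both ways gives $q\equiv\eps na^2q^2\pmod p$, that is,
\begin{equation}\label{link}
qna^2\equiv\eps\pmod p.
\end{equation}

\begin{lemma}\label{five}
We have $g\ge5$, and hence $q\le 2N/3$.
\end{lemma}

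\begin{proof}
Write $\Delta(x)=f(x+x^{-1})$, where $f\in\Z[X]$ has degree $g$. Since $12\mid p$, the group $H$ has characters of orders $2,3,4,6$. Such a character sends every generator to $z$ or $z^{-1}$, where $z$ is a root of unity of that order. So \eqref{torsion} gives $|\Delta(z)|=|z-1+z^{-1}|$. Together with $\Delta(1)=1$, this says
\[
f(2)=1,\quad f(1)=0,\quad f(0)=\pm1,\quad f(-1)=\pm2,\quad f(-2)=\pm3.
\]
The congruences $f(-1)\equiv f(2)\pmod3$ and $f(-2)\equiv f(2)\pmod4$ force $f(-1)=-2$ and $f(-2)=-3$. Therefore $f(X)-(X-1)$ is divisible by $(X^2-1)(X^2-4)$ in $\Z[X]$. Its value at $0$ is then a multiple of $4$ lying in $\{0,2\}$, so $0$ is a fifth root. The polynomial is nonzero because $g\ge2$. Hence $g\ge5$, and \eqref{genus} gives $9\le6N/q$.
\end{proof}

\section{The inequality}

An \emph{arc} in $\Z/M$ is a possibly empty set of fewer than $M$ consecutive residues. For $e\ge1$, put
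\[
Q_e(x)=(1-x+x^2)(1+x+\dots+x^{e-1}).
\]

\begin{proposition}\label{key}
Let $G$ be a quotient of $H$ of order $M>1$ in which $s=u^{\pm e}$. Write $Q_e(u)=\sum_{i\in\Z/M}c_iv^i$ in $\Z[G]$. Then every arc $I$ satisfies
\begin{equation}\label{arc}
\frac{e|I|}{M}-\sum_{i\in I}c_i\le1+\frac{p}{qM}.
\end{equation}
In particular, if $u=v^{\pm1}$ in $G$, then
\begin{equation}\label{simple}
e\Bigl(1-\frac{e+2}{M}\Bigr)\le1+\frac{p}{qM}.
\end{equation}
\end{proposition}

\begin{proof}
For $F\in R_G$, let $\osc F$ be the largest coefficient minus the smallest coefficient of a representative in $\Q[G]$. This does not depend on the representative, and it is invariant under $\doteq$.

Let $y$ generate $G$, let $A=\sum A_iy^i\in\Q[G]$ have coefficient sum $\sigma$, and let $\sum F_iy^i$ represent $A/(1-y)$. Then
\[
(1-y)\sum F_iy^i=A-\frac{\sigma}{M}\Sigma_G,
\]
because the left side has coefficient sum zero. Thus $F_{i-1}-F_i=\sigma/M-A_i$. Summing over arcs gives
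\begin{equation}\label{osc}
\osc\frac{A}{1-y}=\max_{\text{arcs }I}\Bigl(\frac{\sigma|I|}{M}-\sum_{i\in I}A_i\Bigr).
\end{equation}

First apply this with $y=t$ and $A=\Delta(t)$, so that $\sigma=1$. By the alternation in (A), the sum of the coefficients of $\Delta$ over any interval of integers is at least $-1$. The sum is nonnegative unless the interval lies in $[1-g,g-1]$, because the first and last coefficients are $+1$.

A nonempty arc $I$ lifts to disjoint intervals of $|I|$ integers, repeating with period $M$. Suppose that $j$ of them lie in $[1-g,g-1]$. Then $\sum_{i\in I}A_i\ge-j$. Also $(j-1)M+|I|\le2g-1$, which holds trivially when $j=0$. Hence
\[
\frac{|I|}{M}-\sum_{i\in I}A_i\le\frac{|I|}{M}+j\le1+\frac{2g-1}{M}\le1+\frac{p}{qM}.
\]
So $\osc\bigl(\Delta(t)/(1-t)\bigr)\le1+p/(qM)$.

Now multiply \eqref{torsion} by $1-s$ and project to $R_G$. Since $s=u^{\pm e}$ there,
\[
\frac{\Delta(t)}{1-t}\doteq\frac{Q_e(u)}{1-v}.
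\]
Applying \eqref{osc} to the right side, with $y=v$ and $\sigma=e$, proves \eqref{arc}.

Finally, \eqref{simple} is trivial if $M\le e+2$. Otherwise, since $Q_e$ has degree $e+1$ and $u=v^{\pm1}$, the $c_i$ vanish on an arc of length $M-e-2$. Apply \eqref{arc} to that arc.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\paragraph{Step 1: $N\ge4$.}
Suppose that $N=2$. Then $p=12$ and $n=1$ by \eqref{setup}. By Lemma~\ref{five} and \eqref{genus}, $q=1$ and $g\in\{5,6\}$. So $t=s$ and $u=v$ in $H$. If $s=u^{\pm5}$, then \eqref{simple} with $M=12$ gives $25/12\le2$, which is false. Hence $s=u^{\pm1}$, and \eqref{torsion} gives
\[
\Delta(t)=\pm t^j(1-t+t^2)+r\Sigma_H\qquad\text{in }\Z[H]
\]
for some integers $j,r$. Summing coefficients gives $1=\pm1+12r$, so $r=0$. The right side is then supported on three consecutive powers of $t$. But the left side has an odd coefficient at $t^0$, and coefficient $1$ or $2$ at $t^g$. This is a contradiction.

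\medskip
Replacing $u,v$ by their inverses if necessary, we may assume that
\[
a\equiv d\pmod N,\qquad 1\le d\le N/2.
\]
Since $d$ is coprime to the even number $N\ge4$, it is odd and $N\ge2d+2$. In the quotient of $H$ of order $N$ we have $s=u^d$ and $u=v^n=v^{-\zeta}$. So \eqref{simple} gives
\begin{equation}\label{bound}
d\Bigl(1-\frac{d+2}{N}\Bigr)\le1+\frac6q.
\end{equation}

\paragraph{Step 2: $q=1$.}
Otherwise $q\ge5$, since $q$ is coprime to $12$. Lemma~\ref{five} then gives $1<q<N-1$. By \eqref{link}, $qd^2\equiv\pm1\pmod N$, so $d^2\not\equiv\pm1\pmod N$. This excludes $d=1$. It also excludes $(d,N)=(3,8),(3,10),(5,12)$, which are the only other possibilities with $N\le12$. Thus $d\ge3$ and $N\ge14$.

The right side of \eqref{bound} is at most $11/5$. The left side is at least $5/2$ if $d=5$, and at least $d^2/(2d+2)>3$ if $d\ge7$. So $d=3$, and
\[
\frac{27}{14}\le3-\frac{15}{N}\le1+\frac6q.
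\]
This forces $q=5$ and $N\in\{14,16,18\}$. But $qd^2=45$ is not $\pm1$ modulo any of these numbers. Hence $q=1$.

\paragraph{Step 3: seven candidates.}
Because $N$ is even, $a^2\equiv d^2\pmod{2N}$. Reducing \eqref{link} modulo $2N$, with $n=N-\zeta$ and $d$ odd, gives $N-\zeta d^2\equiv\eps\pmod{2N}$. Therefore
\[
d^2+\eps\zeta=kN
\]
for a positive odd integer $k$, which is necessarily coprime to $d$.

From $k(2d+2)\le kN\le d^2+1\le d(d+1)$ we get $2k\le d$. On the other hand, $d(d+2)\le kN+2d+1<(k+1)N$, so \eqref{bound} gives $d-k-1<7$. As $d$ and $k$ are odd,
\[
2k<d\le k+6.
\]
The coprime odd solutions, and the resulting integers $N=(d^2\pm1)/k$, are
\[
\begin{array}{c|ccccc}
(k,d)&(1,3)&(1,5)&(1,7)&(3,7)&(5,11)\\ \hline
N&8,\ 10&24,\ 26&48,\ 50&16&24
\end{array}
\]
Every unit modulo $12$ has square $1$, so \eqref{link} also gives $n\equiv\eps\pmod{12}$. Since $n=N\pm1$, this excludes $N=8$ and $N=16$. It leaves the following values of $(N,n,\eps)$:
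\begin{gather*}
(10,11,-1),\quad(24,23,-1),\quad(24,25,1),\quad(26,25,1),\quad(48,49,1),\quad(50,49,1),\\
(48,47,-1).
\end{gather*}
As $p=6N$, the first six are exactly those of the theorem.

\paragraph{Step 4: the seventh candidate does not occur.}
Suppose that $(N,n,\eps)=(48,47,-1)$. Then $p=288$ and $d=7$, so $a\equiv7,55$ or $103\pmod{144}$. Modulo $9$, \eqref{link} says that $a^2\equiv4$, which selects $a\equiv7\pmod{144}$. In the quotient of $H$ of order $M=144$ we thus have $s=u^7$ and $u=v^{47}$, so
\begin{align*}
Q_7(u)&=1+u^2+u^3+u^4+u^5+u^6+u^8\\
&=1+v^{94}+v^{141}+v^{44}+v^{91}+v^{138}+v^{88}.
\end{align*}
The arc $I=\{1,\dots,87\}$ contains just one of these exponents of $v$. Hence \eqref{arc} gives
\[
\frac{7\cdot87}{144}-1\le1+\frac{288}{144},
\]
that is, $609\le576$. This contradiction completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Bo} S. Boyer, \emph{On the local structure of $SL(2,\mathbb C)$-character varieties at reducible characters}, Topology Appl. 121 (2002), 383--413.

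\bibitem{Gh} P. Ghiggini, \emph{Knot Floer homology detects genus-one fibred knots}, Amer. J. Math. 130 (2008), 1151--1169.

\bibitem{Gu} L. Gu, \emph{Integral finite surgeries on knots in $S^3$}, preprint (2014).

\bibitem{Ka} T. Kadokami, \emph{Reidemeister torsion of Seifert fibered homology lens spaces and Dehn surgery}, Algebr. Geom. Topol. 7 (2007), 1509--1529.

\bibitem{LN} E. Li and Y. Ni, \emph{Half-integral finite surgeries on knots in $S^3$}, arXiv:1310.1346.

\bibitem{Mi} J. Milnor, \emph{A duality theorem for Reidemeister torsion}, Ann. of Math. 76 (1962), 137--147.

\bibitem{Mo} L. Moser, \emph{Elementary surgery along a torus knot}, Pacific J. Math. 38 (1971), 737--745.

\bibitem{NZ} Y. Ni and X. Zhang, \emph{Dehn surgery on knots in $S^3$ producing Nil Seifert fibred spaces}, arXiv:1407.0648.

\bibitem{OS1} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. 8 (2004), 311--334.

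\bibitem{OS2} P. Ozsv\'ath and Z. Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology 44 (2005), 1281--1300.

\bibitem{OS3} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. 11 (2011), 1--68.

\bibitem{Ra} J. Rasmussen, \emph{Lens space surgeries and L-space homology spheres}, arXiv:0710.2531.

\bibitem{Sc} P. Scott, \emph{The geometries of 3-manifolds}, Bull. London Math. Soc. 15 (1983), 401--487.

\bibitem{Tu1} V. Turaev, \emph{Reidemeister torsion in knot theory}, Russian Math. Surveys 41 (1986), no.~1, 119--182.

\bibitem{Tu2} V. Turaev, \emph{Torsions of 3-dimensional Manifolds}, Progress in Mathematics 208, Birkh\"auser, 2002.

\end{thebibliography}
\end{document}
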